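\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FqT}{\Fq[T]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The shifted convolution formula in function fields]{A short proof of the shifted convolution formula in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
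We give a short proof of the theorem of Florea, Lal\'in, Malik and Sahay on the sum of $d(f)d(f+h)$ over monic $f\in\FqT$ of degree $n$, which is an asymptotic formula for $\deg(h)<(2-\epsilon)n$. The sum counts matrices of determinant $h$. Once the degrees of the entries are fixed, the count either reduces to a linear congruence or is a single value of a Hecke operator, to which the Ramanujan bound applies. No Voronoi summation, Kloosterman sums or contour integrals are needed, and the error term is explicit and uniform in $q$. We also correct a boundary term in the exact case of the formula.
\end{abstract}
\maketitle

\section{Introduction}

The study of the correlation
\[ \sum_{n\leqs X} d(n)d(n+h) \]
goes back to Ingham \cite{ingham}, who found its leading term, and to Estermann \cite{estermann}, who saved a power of $X$ by means of Kloosterman sums. Spectral methods later gave strong uniformity in the shift. We refer to Motohashi \cite{motohashi}, and to Meurman \cite{meurman} for shifts as large as $X^{2-\epsilon}$.

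This note concerns the corresponding sum over $\FqT$,
\[ S(n,h)=\sum_{f\in\cM_n} d(f)d(f+h). \]
Here $\cM_n$ is the set of monic polynomials of degree $n$, the shift $h$ is monic, and $d(f)$ is the number of monic divisors of $f$. For $\deg(h)<n$, Andrade--Bary-Soroker--Rudnick \cite{ABSR} determined the behaviour of $S(n,h)$ as $q\to\infty$. Exact formulae in that range are due to Conrey--Florea, Gorodetsky, Woo and Yiasemides (see \cite{yiasemides} and the references in \cite{FLMS}). Florea, Lal\'in, Malik and Sahay \cite[Theorem 1.1]{FLMS} then reached the analogue of Meurman's range. We give a simpler proof of their theorem, in the following sharper form.

\begin{theorem}\label{main}
Let $m,n\geqs 0$ and $h\in\cM_m$, with $q$ odd if $m=n$. Put $D=\max\{m,n\}$ and
\[ Q(k)=(n+1-2k)(D+1-2k), \]
and let $\nu$ be the number of monic divisors of $h$ of degree exactly $n/2$. Then
\begin{equation}\label{eq:main}
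S(n,h)=q^n\sum_{\substack{g\mid h\\ \deg(g)\leqs n/2}}\frac{1}{|g|}\Big[Q(\deg g)-\frac1q\,Q(\deg g+1)\Big]+E,
\end{equation}
where
\begin{enumerate}
\item[(i)] $E=\nu q^{n/2-1}$ if $m\leqs n$;
\item[(ii)] $E=0$ if $m=n+1$, or if $m=n+2$ and $n$ is odd;
\item[(iii)] in all remaining cases,
\[ |E|\leqs 2(m-n-1)^2\,d(h)\,q^{m/2}\ll q^{m/2+\epsilon m}. \]
\end{enumerate}
\end{theorem}

Expanding the bracket in powers of $\deg g$ gives exactly the main term of \cite[Theorem 1.1]{FLMS}.

\begin{remark}
Two small corrections to the statement in \cite{FLMS} are built into Theorem~\ref{main}.

First, that statement has $E=0$ in case (i), which is correct only when $\nu=0$. For example, take $q=2$, $n=2$ and $h=T$. The polynomials $T^2$, $T^2+T$, $T^2+1$, $T^2+T+1$ have $3,4,3,2$ divisors, so $S(2,T)=2(3\cdot4+3\cdot2)=36$. The main term in \eqref{eq:main} is $35$.

Second, if $m=n$ and $q$ is even, then the term $f=h$ involves $d(0)$ and the sum is not finite. This case must therefore be excluded.
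\end{remark}

We now compare the two proofs. The argument in \cite{FLMS} establishes functional equations for analogues of the Hurwitz and Estermann functions, deduces a Voronoi formula, and extracts the main term from multiple contour integrals. The error is then handled by quoting a Linnik--Selberg estimate for sums of Kloosterman sums. That estimate rests in turn on the spectral theory of $\GL_2$ and on Drinfeld's proof of the Ramanujan conjecture; see \cite{CPS} and \cite[\S1]{SZ}. We use these two underlying results directly, and they are the only deep facts we import. They are stated in \S\ref{sec:hecke}. Parts (i) and (ii) do not need them.

For $m>n$, the sum $S(n,h)$ counts monic solutions of $ae-bc=h$. Fix the four degrees. Suppose first that one of $a,e$ has degree at most that of one of $b,c$, say $\deg a\leqs\deg c$. Then $c$ is equidistributed modulo $a$, and the solutions can be counted exactly. In the opposite case, the matrices $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ over $\Fq((1/T))$ with the prescribed leading terms form \emph{a single coset of a compact open subgroup}. Moreover, both the coset and the subgroup inject into the quotient by $\GL_2(\FqT)$. This lets us turn the $L^2$ bound for a Hecke operator into a pointwise bound with no loss, however large $m-n$ is.

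Both halves of the argument have precedents. The exact count extends the one made for $h=1$ in \cite[\S7]{ABSR}; see also Afifurrahman \cite{afif}. Counting matrices of given determinant by Hecke operators is a classical idea, for which see Sarnak \cite{sarnak} and Clozel--Oh--Ullmo \cite{COU}. Over $\Z$, Grimmelt and Merikoski \cite{GM} treat divisor correlations with $h\leqs X^{1+\eta}$, for small $\eta$, by counting skewed ranges directly and applying spectral theory to the others, without sums of Kloosterman sums. What we add is the observation that over $\FqT$ the coset argument applies in every range that the exact count misses.

\section{Preliminaries and Notation}

\subsection{Basics of function fields}
Implied constants may depend on $q$ and $\epsilon$. Let $K=\Fq((1/T))$. A nonzero $y\in K$ has a degree and a leading coefficient, and we call $y$ monic if the latter is $1$. We put $|y|=q^{\deg y}$ and $\deg 0=-\infty$, and we take $\cM_s$ to be empty for $s<0$. Divisors are always monic, and $\sigma(h)=\sum_{g\mid h}|g|$. We shall use the standard bound $d(h)\ll|h|^\epsilon$. Writing $h$ as a product of two monic polynomials in all possible ways gives
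\begin{equation}\label{eq:means}
\sum_{h\in\cM_\ell}d(h)=(\ell+1)q^\ell,\qquad \sum_{h\in\cM_\ell}\sigma(h)=q^\ell(1+q+\dots+q^\ell).
\end{equation}

We also need the well-known formula for the number $C(s,t)$ of coprime pairs in $\cM_s\times\cM_t$ (see \cite{BB}). Sorting all pairs by their greatest common divisor gives
\[ \#\cM_s\,\#\cM_t=\sum_{k\geqs0}q^kC(s-k,t-k). \]
Subtracting $q$ times the same identity for $(s-1,t-1)$, we obtain, for all $s,t\in\Z$,
\begin{equation}\label{eq:coprime}
C(s,t)=q^{s+t}\,w(\min\{s,t\}),\qquad\text{where}\quad w(r)=\one_{r\geqs0}-\frac1q\one_{r\geqs1}.
\end{equation}

\subsection{Hecke operators}\label{sec:hecke}
Put
\[ G=\GL_2(K),\qquad \Gamma=\GL_2(\FqT),\qquad \Lambda=T^{\Z}\Gamma,\qquad X=\Lambda\backslash G, \]
where $T$ is regarded as a scalar matrix. Let $V$ be the open subgroup of $G$ consisting of those $v$ for which all entries of $v-I$ have negative degree. Then
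\begin{equation}\label{eq:discrete}
\Lambda\cap V=\{I\}.
\end{equation}
Indeed, an element of $\Lambda\cap V$ has determinant of degree $0$ and so lies in $\Gamma$, and a polynomial of negative degree is zero. We fix a Haar measure on $G$ and give $X$ the quotient measure, which is finite \cite[Ch.~II, \S1.6]{serre}.

For monic $h$, let $\Delta_h$ be the set of $2\times2$ matrices over $\FqT$ with determinant in $\Fq^\times h$. By Hermite normal form, $\Gamma\backslash\Delta_h$ has $\sigma(h)$ elements. The Hecke operator acts on functions on $X$ by
\[ (\cH_h\phi)(x)=\sum_{\gamma\in\Gamma\backslash\Delta_h}\phi(\gamma x), \]
and it commutes with right translations.

To state the two results we quote, let $\BA$ be the ring of adeles of $F=\Fq(T)$. Let $\tau$ be the idele equal to $T$ at infinity and to $1$ elsewhere, and let $Y=\tau^{\Z}\GL_2(F)\backslash\GL_2(\BA)$.

\begin{enumerate}
\item[(A)] \emph{Spectral decomposition} (see \cite{li}, \cite{flicker}, or \cite{MW} for general groups). The space $L^2(Y)$ is the orthogonal sum of three invariant subspaces. The first is spanned by characters of the determinant. The second is a direct sum of irreducible cuspidal representations. The third is a direct integral of representations unitarily induced from pairs of unitary idele class characters.
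\item[(B)] \emph{Drinfeld's theorem} (\cite{drinfeld}; see also \cite[Th\'eor\`eme VI.10]{lafforgue}). The Satake parameters of an irreducible cuspidal subrepresentation of $L^2(Y)$ have absolute value $1$ at every place where it is unramified.
\end{enumerate}

We use them only through the following standard consequence.

\begin{lemma}\label{lem:hecke}
Suppose that $\phi\in L^2(X)$ is orthogonal to $\chi\circ\det$ for every character $\chi$ of $K^\times/\Fq^\times T^{2\Z}$. Then $\|\cH_h\phi\|_2\leqs d(h)|h|^{1/2}\|\phi\|_2$.
\end{lemma}

\begin{proof}
Let $\cK=\prod_P\GL_2(\mathcal O_P)$, where $P$ runs over the monic irreducibles and $\mathcal O_P$ is the completion of $\FqT$ at $P$. Since $\FqT$ is a principal ideal domain, $X=Y/\cK$. Thus $L^2(X)$ is the space of $\cK$-fixed vectors in $L^2(Y)$, and $\cH_h$ acts through the spherical Hecke algebras at the primes dividing $h$. On the $\cK$-fixed vectors of a cuspidal or induced representation it is multiplication by
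\[ |h|^{1/2}\prod_{P^k\|h}\big(\alpha_P^k+\alpha_P^{k-1}\beta_P+\dots+\beta_P^k\big), \]
where $\alpha_P,\beta_P$ are the Satake parameters (or their inverses, depending on conventions). We have $|\alpha_P|=|\beta_P|=1$. This is (B) in the cuspidal case, while for the induced representations in (A) the parameters are values of unitary characters. Hence $\cH_h$ has norm at most $d(h)|h|^{1/2}$ on the $\cK$-fixed vectors of the second and third subspaces in (A). By hypothesis, $\phi$ has no component in the first.
\end{proof}

\section{Counting formulae}

For $h\in\cM_m$, $i\geqs0$ and $0\leqs j\leqs n$, define
\[ N(i,j)=\#\{(a,b,c)\in\cM_i\times\cM_j\times\cM_{n-j}: a\mid bc+h\}. \]
We evaluate this quantity in two ranges.

\subsection{Linear congruences}

\begin{lemma}\label{lem:exact}
If $i\leqs n-j$, then
\[ N(i,j)=q^n\sum_{g\mid h}\frac{w(\min\{i,j\}-\deg g)}{|g|}. \]
\end{lemma}

\begin{proof}
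Fix $a$ and $b$, and let $g=(a,b)$. The congruence $bc\equiv-h\pmod a$ has $|g|$ solutions $c$ modulo $a$ if $g\mid h$, and none otherwise. Since $i\leqs n-j$, every class modulo $a$ contains exactly $q^{n-j-i}$ elements of $\cM_{n-j}$. Therefore
\[ N(i,j)=q^{n-i-j}\sum_{g\mid h}|g|\,C(i-\deg g,\,j-\deg g), \]
and the claim follows from \eqref{eq:coprime}.
\end{proof}

\subsection{Matrices in a coset}

\begin{proposition}\label{prop:central}
If $\min\{i,m-i\}>\max\{j,n-j\}$, then
\[ \bigg|N(i,j)-\Big(1-\frac1q\Big)q^n\sum_{g\mid h}\frac1{|g|}\bigg|\leqs d(h)q^{m/2}. \]
\end{proposition}

\begin{proof}
Write $i'=m-i$ and $j'=n-j$. Let $B$ be the set of matrices $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ over $K$ in which $a,b,c,e$ are monic of degrees $i,j,j',i'$ respectively. The hypothesis forces $m>n$, so every element of $B$ has monic determinant of degree $m$. Taking $e=(bc+h)/a$, we see that
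\begin{equation}\label{eq:NB}
N(i,j)=\#(B\cap\Delta_h).
\end{equation}

\emph{Step 1: $B$ is a coset.} Consider the compact open set
\[ U=\bigg\{\begin{pmatrix}u_1&u_2\\u_3&u_4\end{pmatrix}:\ \begin{aligned}&u_1,u_4\text{ monic of degree }0,\\ &\deg u_2<j-i,\ \ \deg u_3<j'-i'\end{aligned}\bigg\}\subset V. \]
Right multiplication by an element of $U$ does not change the leading term of any entry of a matrix in $B$. Thus $BU\subset B$. Next, for $x=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}a'&b'\\c'&e'\end{smallmatrix}\right)$ in $B$, we have
\begin{align*}
x^{-1}y&=\frac1{\det x}\begin{pmatrix}ea'-bc'&eb'-be'\\ac'-ca'&ae'-cb'\end{pmatrix},\\
yx^{-1}&=\frac1{\det x}\begin{pmatrix}a'e-b'c&b'a-a'b\\c'e-e'c&e'a-c'b\end{pmatrix}.
\end{align*}
The diagonal entries of both products are monic of degree $0$. In each off-diagonal entry the leading terms cancel. Hence the upper right and lower left entries have degrees less than $j-i$ and $j'-i'$ in the first product, and less than $j-i'$ and $j'-i$ in the second. All four bounds are negative, and we conclude that
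\[ B^{-1}B\subset U,\qquad BB^{-1}\subset V. \]

It follows that $B=xU$ for any $x\in B$. The set $U$ is a group, because $UU=x^{-1}BU\subset U$ and $U^{-1}=B^{-1}x\subset U$. By \eqref{eq:discrete}, both $U$ and $B$ map injectively to $X$. Their images $\overline U$ and $\overline B$ therefore satisfy
\begin{equation}\label{eq:vol}
\vol(\overline B)=\vol(\overline U)>0.
\end{equation}

\emph{Step 2: applying the Hecke operator.} Let $X'\supset\overline B$ be the part of $X$ on which $\deg\det$ has the parity of $m$. Set
\[ \kappa=\frac{\vol(\overline B)}{\vol(X')},\qquad \phi=\one_{\overline B}-\kappa\one_{X'}. \]
The function $\phi$ is right $U$-invariant, is supported on $X'$, has mean zero, and satisfies $\|\phi\|_2^2\leqs\vol(\overline B)$.

Let $\chi$ be as in Lemma~\ref{lem:hecke}. If $\chi$ is nontrivial on $\det U$, then $\phi$ is orthogonal to $\chi\circ\det$ by $U$-invariance. Otherwise $\chi$ is trivial on all monic elements of degree $0$, so that $\chi(z)=(\pm1)^{\deg z}$. In this case $\chi\circ\det$ is constant on $X'$, and is again orthogonal to $\phi$. Hence Lemma~\ref{lem:hecke} applies to $\phi$.

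If $\gamma\in\Delta_h$ lies in $\Lambda B$, then it lies in $\Gamma B$, as one sees by comparing degrees of determinants. The coset $\Gamma\gamma$ then meets $B$ exactly once, since $B$ injects into $X$. By \eqref{eq:NB}, and since $\Delta_h$ maps into $X'$, we get
\[ (\cH_h\phi)(I)=N(i,j)-\kappa\sigma(h). \]
As $\cH_h\phi$ is right $U$-invariant, it takes this value on all of $\overline U$. Thus
\[ |N(i,j)-\kappa\sigma(h)|^2\vol(\overline U)\leqs\|\cH_h\phi\|_2^2\leqs d(h)^2q^m\vol(\overline B). \]
The volumes cancel by \eqref{eq:vol}, leaving
\begin{equation}\label{eq:kappa}
|N(i,j)-\kappa\sigma(h)|\leqs d(h)q^{m/2}.
\end{equation}

\emph{Step 3: the value of $\kappa$.} Increase each of $i,i',j,j'$ by an integer $t\geqs0$, and put $\ell=m+2t$. This preserves the hypothesis and replaces $B$ by $T^tB$, so $\overline B$, $X'$ and $\kappa$ are unchanged. The set $T^tB$ contains $q^{m+n+4t}=q^{n-m+2\ell}$ polynomial matrices, each with determinant in $\cM_\ell$. We sum the corresponding inequality \eqref{eq:kappa} over all determinants in $\cM_\ell$, use \eqref{eq:means}, and divide by $q^{2\ell}$. This gives
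\[ \big|q^{n-m}-\kappa(1+q^{-1}+\dots+q^{-\ell})\big|\leqs(\ell+1)q^{-\ell/2}. \]
Letting $t\to\infty$, we find that $\kappa=(1-1/q)q^{n-m}$. Since $\sigma(h)=q^m\sum_{g\mid h}|g|^{-1}$, the proposition follows from \eqref{eq:kappa}.
\end{proof}

\section{Setting up the proof and the main term}

From now on we assume the hypotheses of Theorem~\ref{main}. They ensure that $f+h$ has degree exactly $D$ for every $f\in\cM_n$. Sorting the divisors of $f+h$ and of $f$ by degree, we have
\begin{equation}\label{eq:split}
S(n,h)=\sum_{i=0}^D\sum_{j=0}^nN(i,j).
\end{equation}
For $(i,j)$ in this rectangle we shall compare $N(i,j)$ with
\[ M(i,j)=q^n\sum_{g\mid h}\frac{w(\rho(i,j)-\deg g)}{|g|},\qquad \rho(i,j)=\min\{i,\,D-i,\,j,\,n-j\}. \]

For an integer $k\geqs0$, let $R(k)$ be the number of pairs with $\rho(i,j)\geqs k$. By the definition of $w$,
\[ \sum_{i,j}M(i,j)=q^n\sum_{g\mid h}\frac1{|g|}\Big[R(\deg g)-\frac1qR(\deg g+1)\Big]. \]
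The pairs counted by $R(k)$ are those with $k\leqs i\leqs D-k$ and $k\leqs j\leqs n-k$. Hence $R(k)=Q(k)$ for $k\leqs(n+1)/2$, and $R(k)=0$ for $k>n/2$. The last display therefore agrees term by term with the main term in \eqref{eq:main}, except when $\deg g=n/2$. For those $g$ we have $R(n/2+1)=0$, whereas $Q(n/2+1)=n+1-D$. Together with \eqref{eq:split}, this shows that
\begin{equation}\label{eq:E}
E=(n+1-D)\,\nu\, q^{n/2-1}+\sum_{i,j}\big(N(i,j)-M(i,j)\big).
\end{equation}

\section{Bounding the error terms}

Call a pair $(i,j)$ \emph{central} if $\min\{i,D-i\}>\max\{j,n-j\}$.

\begin{lemma}\label{lem:error}
If $(i,j)$ is not central, then $N(i,j)=M(i,j)$. If it is central, then
\[ |N(i,j)-M(i,j)|\leqs\tfrac32\,d(h)q^{m/2}. \]
\end{lemma}

\begin{proof}
Both $N(i,j)$ and $M(i,j)$ are unchanged under $i\mapsto D-i$ and under $j\mapsto n-j$; for $N(i,j)$ this follows by passing to complementary divisors. We may therefore assume that $i\leqs D/2$ and $j\leqs n/2$, so that $\rho(i,j)=\min\{i,j\}$. If the pair is not central, then $i\leqs n-j$, and the claim is Lemma~\ref{lem:exact}.

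If the pair is central, then $j\leqs n-j<i\leqs D/2$. In particular $D=m$, $\rho(i,j)=j$ and $n-j\leqs m/2-1$. Now $w(j-\deg g)$ equals $1-1/q$ when $\deg g<j$, and differs from $1-1/q$ by at most $1$ otherwise. Hence
\[ \bigg|M(i,j)-\Big(1-\frac1q\Big)q^n\sum_{g\mid h}\frac1{|g|}\bigg|\leqs d(h)q^{n-j}\leqs\tfrac12\,d(h)q^{m/2}. \]
Combining this with Proposition~\ref{prop:central} proves the lemma.
\end{proof}

\section{Proof of the main theorem}

A central pair exists only if $\lfloor D/2\rfloor>\lceil n/2\rceil$. This fails when $m\leqs n+1$, and also when $m=n+2$ and $n$ is odd. In these cases \eqref{eq:E} and Lemma~\ref{lem:error} give $E=(n+1-D)\nu q^{n/2-1}$. Since $\nu=0$ for odd $n$, parts (i) and (ii) follow.

Finally, let $m\geqs n+2$. A central pair satisfies $0<i-j<m-n$ and $n<i+j<m$, so there are at most $(m-n-1)^2$ such pairs. Also $\nu q^{n/2-1}\leqs\frac14d(h)q^{m/2}$. Thus \eqref{eq:E} and Lemma~\ref{lem:error} yield
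\[ |E|\leqs\Big(\tfrac14(m-n-1)+\tfrac32(m-n-1)^2\Big)d(h)q^{m/2}\leqs2(m-n-1)^2\,d(h)\,q^{m/2}. \]
Since $m^2d(h)\ll q^{\epsilon m}$, this proves part (iii). \qed

\end{document}
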